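# Tight bounds for embedding into graphic metrics of bounded treewidth

Claude

*Autonomous unpublished manuscript*

## Abstract

The Graph Metric Embedding problem asks whether a connected unweighted graph $G$ has a non-contracting embedding of distortion at most $d$ into a given unweighted graph $H$. Ghosh, Kolay and Mishra proved that it is FPT in $d$ together with three parameters of $H$: the maximum degree $\Delta$, the treewidth $\alpha$, and the length $\ell$ of a longest geodesic cycle. Their running time is doubly exponential in $\ell$, and they left general hosts of constant treewidth open.

We give a faster algorithm and matching lower bounds under the Exponential Time Hypothesis. For fixed $d$ and $\Delta$, the algorithm runs in polynomial time on all hosts of treewidth two, whatever their cycle lengths. For each fixed $\alpha\ge3$, $d\ge1$ and $\Delta\ge3$, the problem is NP-complete and the optimal dependence on $\ell$ is $2^{\Theta(\ell^{\alpha-2})}$. We also show that treewidth two is W[1]-hard in $d+\Delta$, and that a triple-exponential dependence on $d$ is necessary even for trees of maximum degree four.

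## 1 Introduction

Write $D_G$ for the shortest path metric of a graph $G$. A map $F:V(G)\to V(H)$ is a *$d$-embedding* if
$$D_G(u,v)\le D_H(F(u),F(v))\le d\cdot D_G(u,v)\qquad\text{for all }u,v. \tag{1}$$
A map satisfying the left inequality is *non-contracting*. Such maps transfer problems about $G$ to a simpler host $H$, so it is natural to ask for which hosts they can be found efficiently.

### 1.1 Embedding into hosts of low complexity

Kenyon, Rabani and Sinclair [10] gave an FPT algorithm for bijections onto trees of bounded degree. Fellows et al. [6] dropped bijectivity. Their algorithm for paths has parameter dependence $2^{O(d\log d)}$, which is optimal [12]. For trees of maximum degree $\Delta$, their dependence is $2^{O(d(5d)^{\Delta^{d+1}})}$. Carpenter et al. [2] treated embeddings into an unspecified subdivision of a fixed graph. Nayyeri and Raichel [14] gave an approximation scheme for hosts of bounded treewidth and bounded doubling dimension.

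The closest result is that of Ghosh, Kolay and Mishra [8]. Besides algorithms for cycles, generalized theta graphs and bijections, they gave an algorithm for hosts of treewidth $\alpha$ whose geodesic cycles have length at most $\ell$. Its running time contains the factor
$$2^{O\left((4(\mu+d))^{\mu^2\Delta^{d+1}}\right)},\qquad\text{where }\mu=\Theta(\alpha^3\ell)\text{ for }\alpha\ge3. \tag{2}$$
We know of no later improvement. They asked for the complexity on hosts of constant treewidth, and repeated a question of [6] about trees of unbounded degree.

### 1.2 Our contributions

Throughout, $G$ and $H$ have $n$ and $N$ vertices. The host has treewidth at most $\alpha\ge1$, maximum degree at most $\Delta\ge3$, and no geodesic cycle longer than $\ell\ge3$. Put
$$b=(\Delta-1)^{\max\{1,\lfloor d/2\rfloor\}}.$$
The letter $K$ stands for a quantity of the form $2^{O(\alpha b)}$. The implied constant is absolute, but may change between occurrences.

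**(a) In Section 3, we solve the problem within the following time bounds** (Theorem 3.7).

| Treewidth | Running time | Status with parameter $d+\Delta$ |
|---|---|---|
| $\alpha=1$ | $2^{K}(nN)^{O(1)}$ | FPT, as known from [6] |
| $\alpha=2$ | $\ell^{K}(nN)^{O(1)}$ | in XP, and W[1]-hard |
| $\alpha\ge3$ | $2^{K\ell^{\alpha-2}}(nN)^{O(1)}$ | para-NP-hard |

Compared with (2), the dependence on $\ell$ drops by one exponential, and it becomes polynomial for $\alpha=2$. The term $\Delta^{d+1}$ is replaced by roughly its square root. We do not optimize the polynomial factor.

**(b) In Section 4, we prove that these bounds are tight under the Exponential Time Hypothesis (ETH)** (Theorem 4.7). This applies to the power $\ell^{\alpha-2}$, to the product $\alpha b$ in $K$, and to the presence of $K$ in the exponent of the input size when $\alpha=2$. We also obtain NP-completeness for trees of unbounded degree with $d=3$.

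**(c) In Section 5, we extend the lower bound for $\alpha\ge3$ to $d=1$** (Theorem 5.3). In particular, it is NP-complete to decide whether a subcubic graph of treewidth three has an isometric copy of a given connected graph.

Our algorithm refines the *types* of [6, 8]. A type records distances from an embedded vertex to a separator, and those algorithms store arbitrary sets of types. We store only which distance patterns from outside would cause a contraction. These patterns form down-sets in grids of dimension at most $\alpha-1$, which explains the exponent $\alpha-2$.

The reductions use two ideas known from other problems. One is to transmit numbers across a small separator by distances, as Li and Pilipczuk [11] did for Metric Dimension. The other is to name exponentially many variables by subsets of a small separator, as in Foucaud et al. [7].

## 2 Preliminaries

### 2.1 General notation

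We write $[m]=\{1,\dots,m\}$, and logarithms have base two. For $X\subseteq V(H)$, let $B(X,r)$ be the set of vertices within distance $r$ of $X$. The length of a path $Q$ is $|Q|$.

A subgraph is *isometric* if its own distances agree with those of the whole graph. Following Diestel and Müller [5], a *geodesic cycle* is an isometric cycle. Such cycles are induced, so our upper bounds also hold if $\ell$ bounds the lengths of induced cycles.

### 2.2 Tree decompositions and treewidth

We use standard tree decompositions [4]. In a rooted decomposition of $H$, let $\Omega_t$ be the bag of a node $t$, and let $V_t$ be the union of the bags in its subtree. Let $X_t$ be the intersection of $\Omega_t$ with the parent's bag, with $X_t=\emptyset$ at the root. Every path from $V_t$ to a bag outside the subtree of $t$ meets $X_t$.

Put $\lambda=\lfloor\ell/2\rfloor$. A set $X\subseteq V(H)$ is *$\lambda$-linked* if joining its pairs at distance at most $\lambda$ gives a connected graph on $X$. The fact that minimal separators are $\lambda$-linked is due to Coudert, Ducoffe and Nisse [3]. We include its short proof.

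**Lemma 2.1.** *If $H$ is connected, then in time $2^{O(\alpha^3)}N^{O(1)}$ one can compute a rooted tree decomposition of width at most $\alpha$, with at most $N$ nodes, such that:*

1. *for every non-root node $t$, the set $X_t$ is $\lambda$-linked and $1\le|X_t|\le\alpha$;*
2. *any two vertices in one bag are at distance at most $\alpha\ell$;*
3. *every node has at most $(\alpha+1)\Delta$ children.*

*Proof.* Bodlaender's algorithm [1] gives a chordal supergraph of $H$ with cliques of size at most $\alpha+1$. Delete added edges one at a time while chordality can be preserved. By [16], this ends in an inclusion-minimal chordal supergraph $H'$. Take a clique tree of $H'$.

We use three standard facts [9, 15]. The intersections of adjacent bags are exactly the minimal separators of $H'$. Each of them is a minimal separator of $H$. Each edge of $H'$ that is not in $H$ has both ends in one of them. Since the bags are distinct maximal cliques, $1\le|X_t|\le\alpha$.

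Let $X=X_t$. There are two components $A,A'$ of $H-X$ whose neighbourhood is all of $X$. Consider any partition of $X$ into nonempty sets $X',X''$. Joining a vertex of $X'$ to a vertex of $X''$ through both $A$ and $A'$ gives a cycle with exactly one edge between $A$ and $X'$.

Take a shortest cycle with an odd number of such edges. It is geodesic. Otherwise a shortcut would split it into two shorter closed walks, one of which has an odd number of these edges and so contains a shorter cycle of the same kind. Every cycle has an even number of edges leaving $A$, so our cycle also meets $X''$. Hence $D_H(X',X'')\le\lambda$, proving property 1.

Two vertices in a bag are adjacent in $H$ or lie in a common $X_t$, which gives property 2. Each child $t'$ of $t$ has an edge from $V_{t'}\setminus X_{t'}$ to $\Omega_t$. These edges are distinct for distinct children, which gives property 3. ∎

The algorithm uses $\ell$ only through properties 1 and 2. These can be tested, so $\ell$ need not be supplied.

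### 2.3 Parameterized complexity

We refer to [4] for terminology and for the following facts. ETH implies that 3-SAT with $\nu$ variables has no $2^{o(\nu)}$-time algorithm. We may assume that a formula has $O(\nu^3)$ clauses. Finding a clique of size $\kappa$ in a graph with $M$ vertices is W[1]-hard. Under ETH it has no algorithm of running time $g(\kappa)M^{o(\kappa)}$ for computable $g$.

### 2.4 Metric embedding

> **Graph Metric Embedding**
>
> **Input:** A connected graph $G$, a graph $H$, and an integer $d\ge1$.
>
> **Question:** Does $G$ have a $d$-embedding into $H$?

The components of $H$ can be tried separately, so we assume that $H$ is connected. Given an injection $F$, call a path of $H$ *free* if its ends lie in the image of $F$ and its inner vertices do not.

**Observation 2.2.**

1. *The right inequality in (1) holds for all pairs if it holds for edges.*
2. *An injection $F$ is non-contracting if every free path from $F(u)$ to $F(v)$ has length at least $D_G(u,v)$.*
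3. *If a $d$-embedding exists, then $G$ has maximum degree at most $\Delta^{d+1}$.*

*Proof.* For the first two statements, split a shortest path into edges or free paths, respectively, and apply the triangle inequality. For the third, the neighbours of a vertex map injectively into a ball of radius $d$. ∎

## 3 Graph Metric Embedding for bounded treewidth graphs

Fix a decomposition from Lemma 2.1. We reject if $G$ violates the degree bound of Observation 2.2. Put $r=\lfloor d/2\rfloor$ and
$$Z_t=B(X_t,d),\qquad V_t^-=V_t\setminus Z_t,\qquad V_t^+=B(V_t,d)=V_t^-\cup Z_t.$$

**Definition 3.1.** A *$t$-partial embedding* is a map $f:U\to V_t^+$, with $U\subseteq V(G)$, such that:

1. inequality (1) holds for all pairs in $U$, with distances measured in the whole graphs $G$ and $H$;
2. if $f(u)\in V_t$, then all neighbours of $u$ belong to $U$.

The *window* of $f$ is its restriction to $f^{-1}(Z_t)$.

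For a $d$-embedding $F$, let $F_t$ be its restriction to $F^{-1}(V_t^+)$. This is a $t$-partial embedding.

Next we describe how a partial embedding can conflict with a vertex placed outside $V_t^+$. For each non-root node $t$, fix an auxiliary tree $\Theta_t$ on $B(X_t,r)$ as follows. Span $X_t$ by $|X_t|-1$ *long* edges, each joining vertices at distance at most $\lambda$. Join every other vertex by a *short* edge to one of its neighbours in $H$ that is closer to $X_t$.

**Definition 3.2.** Let $x\in X_t$. An *$x$-test* is a function $\zeta:B(X_t,r)\to\mathbb Z$ with $\zeta(x)=0$ that changes by at most $\lambda$ along long edges and by at most $1$ along short edges.

Let $f$ be a $t$-partial embedding and let $S=f^{-1}(B(X_t,r))$. The *$x$-profile* of $f$ is the set of $x$-tests $\zeta$ for which some $u\in f^{-1}(V_t)$ satisfies
$$\zeta(f(s))\le D_G(u,s)-D_H(f(u),x)\qquad\text{for all }s\in S. \tag{3}$$

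**Definition 3.3.** The *signature* of $f$ consists of its domain, its window, and its $x$-profiles for all $x\in X_t$.

Two maps $F,F'$ *differ only inside* a set $R\subseteq V(H)$ if $F(u)\ne F'(u)$ implies $F(u),F'(u)\in R$. The next lemma shows that partial embeddings with equal signatures are interchangeable.

**Lemma 3.4.** *Let $F$ be a $d$-embedding, and let $f:U\to V_t^+$ be a $t$-partial embedding with the signature of $F_t$. Define $F'$ to be $f$ on $U$ and $F$ elsewhere. Then $F'$ is a $d$-embedding, $F'_t=f$, and $F,F'$ differ only inside $V_t^-$.*

*Proof.* The last two assertions follow from the equality of domains and windows.

Pairs within $U$, and pairs outside $U$, satisfy (1). If an edge joins $u\in U$ to $v\notin U$, then $f(u)\notin V_t$ by Definition 3.1. Thus $f(u)\in Z_t$, and so $f(u)=F(u)$. Hence $F'$ expands every edge by at most $d$.

Suppose that $F'$ contracts a pair $u\in U$, $v\notin U$. Then $f(u)\ne F(u)$, so $f(u)\in V_t^-$. A shortest path from $f(u)$ to $F(v)$ contains some $x\in X_t$. Therefore
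$$D_H(f(u),x)+D_H(x,F(v))<D_G(u,v). \tag{4}$$
The maps $f$ and $F$ agree on $S=f^{-1}(B(X_t,r))=F^{-1}(B(X_t,r))$. For $s\in S$, put
$$z(F(s))=1+D_H(x,F(v))-D_G(s,v).$$
By (4) and the triangle inequality in $G$,
$$z(F(s))\le D_G(u,s)-D_H(f(u),x). \tag{5}$$

We show that $z$ extends to an $x$-test. Since $f$ is non-contracting, (5) gives $z(F(s))\le D_H(x,F(s))$. Since $F$ is non-contracting, the definition of $z$ gives $z(F(s))\ge1-D_H(x,F(s))$. In particular $x\notin F(S)$. Also, for $s,s'\in S$,
$$|z(F(s))-z(F(s'))|\le D_G(s,s')\le D_H(F(s),F(s')).$$
After setting $z(x)=0$, we thus have an integer-valued 1-Lipschitz function on $F(S)\cup\{x\}$. McShane's formula [13],
$$\zeta(w)=\min_{a\in F(S)\cup\{x\}}\bigl(z(a)+D_H(a,w)\bigr),$$
extends it to such a function on $B(X_t,r)$. This extension is an $x$-test.

By (5), $\zeta$ belongs to the $x$-profile of $f$, and hence to that of $F_t$. So some $u'$ with $F(u')\in V_t$ satisfies (3) for $F_t$. Rearranging, for every $s\in S$ we have
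$$D_G(u',s)+D_G(s,v)>D_H(F(u'),x)+D_H(x,F(v))\ge D_G(u',v).$$
Thus a shortest path from $u'$ to $v$ avoids $S$.

But this path has an edge $aa'$ with $F(a)\in V_t$ and $F(a')\notin V_t$. A shortest path between these two images has length at most $d$ and meets $X_t$. One of the images is therefore within distance $r$ of $X_t$, so $a$ or $a'$ lies in $S$. This is a contradiction. ∎

We now count signatures. Define
$$\rho=\begin{cases}2&\text{if }\alpha=1,\\ \ell+2&\text{if }\alpha=2,\\ 4^{(\ell+1)^{\alpha-2}}&\text{if }\alpha\ge3.\end{cases}$$
Since $\Delta^d\le b^6$, factors of the form $(\alpha\Delta^d)^{O(1)}$ can be absorbed into $K$.

**Lemma 3.5.** *The $t$-partial embeddings with a given window have at most $\rho^K$ signatures.*

*Proof.* Let $W$ be the domain of the window, so $|W|\le\alpha\Delta^{d+1}$. By Definition 3.1, $U\setminus W$ is a union of components of $G-W$. There are at most $\max\{1,|W|\Delta^{d+1}\}$ components, so there are at most $2^K$ possible domains.

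Fix $x\in X_t$ and root $\Theta_t$ at $x$. A test is specified by its increments along the edges directed away from $x$. The number of short edges is at most
$$|B(X_t,r)|\le3\alpha(\Delta-1)^r\le3\alpha b,$$
so their increments can be chosen in at most $3^{3\alpha b}$ ways. Once these are fixed, the long increments range over a grid of side $a=2\lambda+1\le\ell+1$ and dimension $j=|X_t|-1\le\alpha-1$.

Lowering an increment does not raise any value of the test, so it preserves (3). The profile therefore meets each such grid in a down-set.

The grid has two down-sets if $j=0$, and $a+1$ if $j=1$. If $j\ge2$, divide it into $a^{j-2}$ planar slices. A down-set in a slice is determined by a monotone lattice path, of which there are $\binom{2a}{a}\le4^a$. This gives at most $4^{a^{j-1}}$ down-sets. In every case the number is at most $\rho$.

All profiles together can thus be chosen in at most $\rho^{\alpha3^{3\alpha b}}$ ways. ∎

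A *bag map* at $t$ is a non-contracting map from a subset of $V(G)$ to $B(\Omega_t,d)$.

**Lemma 3.6.** *There are at most $n^3\rho^K$ bag maps at $t$, and they can be listed in time $\rho^K(nN)^{O(1)}$.*

*Proof.* We choose a preimage, or none, for each of at most $(\alpha+1)\Delta^{d+1}$ vertices. A ball of radius $R$ in $G$ has at most $\Delta^{(d+1)(R+1)}$ vertices.

Suppose $\alpha\le2$. For each of the at most three vertices $x\in\Omega_t$, guess one vertex mapped into $B(\{x\},d)$, if there is one. By non-contraction, all the others are within distance $2d$ of it. This gives $(n+1)^3\,2^{\Delta^{O(d)}}$ choices.

Suppose $\alpha\ge3$. Guess one vertex of the domain, if there is one. By Lemma 2.1, the whole domain is within distance $\alpha\ell+2d$ of it. This gives $(n+1)2^{\alpha^2\ell\Delta^{O(d)}}$ choices, which suffices because $\rho\ge2^\ell$. ∎

**Theorem 3.7.** *A $d$-embedding of $G$ into $H$ can be found, or shown not to exist, in time*
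$$(nN)^{O(1)}\cdot\begin{cases}2^K&\text{if }\alpha=1,\\ \ell^K&\text{if }\alpha=2,\\ 2^{K\ell^{\alpha-2}}&\text{if }\alpha\ge3,\end{cases}$$
*where $K=2^{O(\alpha b)}$. In particular, for fixed $d$ and $\Delta$, the problem is solvable in polynomial time on all hosts of treewidth at most two.*

*Proof.* Working from the leaves upwards, we build a list $\mathcal R_t$ of $t$-partial embeddings with distinct signatures.

At $t$, try every bag map $g$. For every child $t'$, try every member of $\mathcal R_{t'}$ whose window is the restriction of $g$ to $g^{-1}(Z_{t'})$. For each combination, test whether the union of the chosen maps and $g$ is well defined and is a $t$-partial embedding. If it is, and its signature is new, add it to $\mathcal R_t$. Accept if the list at the root contains a map with domain $V(G)$. Such a map is a $d$-embedding.

For the converse, we prove the following by induction on $t$.

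*For every $d$-embedding $F$ there is a $d$-embedding $F'$, differing from $F$ only inside $V_t^-$, with $F'_t\in\mathcal R_t$.*

Let $t'$ be a child of $t$. Every vertex of $V_{t'}^-$ is at distance more than $d$ from all bags outside the subtree of $t'$. Hence $V_{t'}^-\subseteq V_t^-$, and $V_{t'}^-$ is disjoint from $V_{t''}^+$ for every other child $t''$.

We can therefore apply the induction hypothesis to the children one after another, without disturbing the earlier ones. This gives a $d$-embedding $F^*$ with $F^*_{t'}\in\mathcal R_{t'}$ for every child $t'$. Since
$$V_t^+=B(\Omega_t,d)\cup\bigcup_{t'}V_{t'}^+,$$
the algorithm generates $F^*_t$. So $\mathcal R_t$ contains a map with the same signature, and Lemma 3.4 completes the induction.

By Lemmas 2.1, 3.5 and 3.6, a node considers at most $n^3\rho^K(\rho^K)^{(\alpha+1)\Delta}$ combinations. This is again of the form $n^3\rho^K$. To compute a signature, we check (3) for at most $\alpha(\ell+1)^{\alpha-1}3^{3\alpha b}\le\rho^K$ tests. The total time, including that of Lemma 2.1, is $\rho^K(nN)^{O(1)}$. This gives the three stated bounds. ∎

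## 4 Lower bounds for distortion at least two

All reductions in this section pass through one auxiliary problem. Put $k=\alpha-1$.

### 4.1 A selection problem

**Definition 4.1.** Fix integers $m\ge1$ and $L\ge0$. Fix also a nonempty index set $\Lambda$, equal to $\{0,\dots,k\}$ or to $[k]$. An *item* $e$ specifies, for each $i\in\Lambda$, a nonempty set $A_i(e)\subseteq[m]$ and an integer $y_i(e)\in[-L,L]$. We require $y_0(e)=0$ if $0\in\Lambda$. Put
$$\varepsilon(e,f)=\min_{i\in\Lambda}\Bigl(y_i(e)+y_i(f)+\mathbf 1[A_i(e)\cap A_i(f)=\emptyset]\Bigr).$$
A *selection instance* is a list of *groups*. Each group is a list of *options*, and each option is a list of items. Its items must satisfy $\varepsilon(e,f)\le1$ and $\varepsilon(e,e)\le0$.

Two items *clash* if $\varepsilon(e,f)=1$. A *solution* chooses one option from each group so that no two chosen items clash.

Repeating groups, options or items does not affect solvability. We may therefore assume that all groups have equally many options and all options have equally many items. We may also assume that these two numbers and the number of groups are powers of two, with at least two groups and two options per group.

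**Lemma 4.2.** *There are polynomial-time reductions to selection instances as follows.*

(a) *For fixed $\alpha\ge3$, from 3-SAT, with $m=1$, $\Lambda=[k]$ and $L=O(\nu^{1/(\alpha-2)})$.*

(b) *For fixed $\alpha\ge1$, from 3-SAT, with $L=0$ and $m=2q$, where $q=\lceil(1+\log\nu)/\alpha\rceil$.*

(c) *For $\alpha=2$, from $\kappa$-Clique on $M$ vertices, with $L=M$ and $m=2q$, where $q=\lceil\log\kappa\rceil+2$.*

*Proof.* In (a) and (b), each clause is a group. Repeat literals to give it four options, each consisting of a single literal. It suffices to represent literals by items that clash exactly when the literals are complementary.

(a) Give the variables distinct vectors $\eta\in\mathbb Z^k$ with coordinate sum zero, whose first $k-1$ coordinates lie in $[\lceil\nu^{1/(k-1)}\rceil]$. All sets are $\{1\}$. A positive literal gets $y_i=\eta_i$, and a negative literal gets $y_i=1-\eta_i$.

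For literals of opposite signs, $\varepsilon=1+\min_i(\eta_i-\eta'_i)$. This is at most $1$, with equality exactly when $\eta=\eta'$. For two positive literals, $\varepsilon\le0$ because the coordinates sum to zero. For two negative literals, $\varepsilon\le2-\eta_1-\eta'_1\le0$.

(b) For a string $a\in\{0,1\}^q$, put $A(a)=\{2j-a_j:j\in[q]\}$. Two such sets are disjoint exactly when the strings are complementary.

Give the variables distinct strings of length $\alpha q$ starting with $0$, and give their negations the complementary strings. Take $\Lambda=\{0,\dots,k\}$. Split each string into $\alpha$ blocks of length $q$, and use their sets as $A_0,\dots,A_k$.

(c) Let the graph have vertex set $[M]$ and at least one edge. Choose $2\kappa$ distinct strings $s_i,t_i\in\{0,1\}^q$, for $i\in[\kappa]$, all starting with $0$. Take $\Lambda=\{0,1\}$. Write $(a,y)$ for the item with $A_0=A(a)$, $A_1=\{1\}$ and $y_1=y$. Then $(a,y)$ and $(a',y')$ clash exactly when $a'$ is the complement $\bar a$ and $y+y'\ge1$.

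For each $i\in[\kappa]$, create a group with an option $\{(s_i,v),(t_i,-v)\}$ for each vertex $v$. For each $i<j$, create a group with an option
$$\{(\bar s_i,-v),(\bar t_i,v),(\bar s_j,-w),(\bar t_j,w)\}$$
for each ordered pair $(v,w)$ of adjacent vertices. If groups $i$ and $j$ choose $v_i$ and $v_j$, this option avoids clashes exactly when $v=v_i$ and $w=v_j$. Thus solutions correspond to cliques. ∎

### 4.2 The construction

Let $T$ be a tree whose leaves carry items, and let $c\ge2L+2k+2$. We identify a leaf with its item. Let $T_0$ be $T$ with each leaf edge subdivided $c$ times, and let $T_i=T$ for $i\in[k]$. The *skeleton* $G^\circ(T)$ has the following parts.

- For each $i\in\Lambda$, there is a *bundle* $\Gamma_i$ on $V(T_i)\times[m]$. It has the edges $(t,a)(t,a')$ for $a\ne a'$, and $(t,a)(t',a)$ for $tt'\in E(T_i)$.
- For each leaf $e$, there is a path $z_0(e)z_1(e)\cdots z_k(e)$, called its *spine*.
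- For $i\in[k]$, a path of length $c+y_i(e)-i$, called a *leg*, joins $z_i(e)$ to a new vertex $o_i(e)$. Put $o_0(e)=z_0(e)$. The vertices $o_i(e)$ are the *ports*.
- For $i\in\Lambda$, the port $o_i(e)$ is adjacent to the vertices $(e,a)$ of $\Gamma_i$ with $a\in A_i(e)$.

**Lemma 4.3.** *For distinct leaves $e,f$, the distance from $z_0(e)$ to $z_0(f)$ in the skeleton is*
$$D_T(e,f)+2c+2+\varepsilon(e,f).$$

*Proof.* A path between them consists of spine edges and of passages from one spine to another, each through a single bundle. The shortest path with exactly one passage, through $\Gamma_i$, has length
$$D_T(e,f)+2c+2+y_i(e)+y_i(f)+\mathbf 1[A_i(e)\cap A_i(f)=\emptyset].$$
A passage between the spines of $g$ and $g'$ has length at least $D_T(g,g')+2(c-L-k)$. So a path with two or more passages has length at least
$$D_T(e,f)+4(c-L-k)\ge D_T(e,f)+2c+4.$$
Since $\varepsilon(e,f)\le1$, such a path is not shortest. ∎

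Now fix a selection instance with groups numbered $1,\dots,\gamma$, and put $c=3L+2k+2$. Arrange its items on the leaves of a complete binary tree so that each group and each option is the leaf set of a subtree. Replace every edge inside a group's subtree by a path of length $c$, and call the result $T$. In every group, *mark* the leaves of the first option. Put $G^\circ=G^\circ(T)$.

Choose $h\ge0$ and $\Delta\ge3$ so that
$$(h,m)=(0,1),\qquad\text{or}\qquad h\ge1\ \text{ and }\ m\le(\Delta-3)(\Delta-1)^{h-1}.$$
Let $d\ge\max\{2,2h+1\}$. The graph $H^\circ$ has the following parts.

- For each $i\in\{0,\dots,k\}$, there is a copy $Y_i$ of $T_i$.
- At each node $t$ of each $Y_i$, there is a tree rooted at $t$ with $m$ leaves, all at depth $h$. These leaves are the *slots* of $t$. The root has at most $\Delta-3$ children in this tree, and every other vertex has at most $\Delta-1$. If $h=0$, the only slot is $t$ itself.
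- There are spines, legs and ports as in $G^\circ$, except that every leg has length $c+L$.
- A path of length $2$ joins $o_i(e)$ to the leaf $e$ of $Y_i$. If $i=0$ and $e$ is marked, this path has length $1$ instead.

Let $P=1+\operatorname{diam}(H^\circ)$. For each leaf $e$ in group $j$, attach at $z_0(e)$ a pendant path of length $(\gamma+j)P$, called a *tail*. Do this in both graphs, and call the results $G$ and $H$. In all our applications they have polynomial size.

**Lemma 4.4.** *The graph $H$ has maximum degree at most $\Delta$ and treewidth at most $\alpha$. Its geodesic cycles have length $O(\operatorname{depth}(T)+c+h)$.*

*Proof.* The degree bound is immediate.

For the treewidth, take $\alpha$ copies of a tree and join the copies of each leaf by a path. Give each node a bag containing its $\alpha$ copies. Along each tree edge, exchange the copies of one end for those of the other, one at a time. This uses bags of size $\alpha+1$. The graph $H$ arises from such a graph by subdividing edges and attaching pendant trees, with the spine vertices as the copies of the leaves. These operations keep the treewidth at most $\alpha$.

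Finally, every cycle lies in $H^\circ$, so a geodesic cycle has length at most $2\operatorname{diam}(H^\circ)+1$. ∎

The tails force the large-scale shape of an embedding. We state this in a form that also applies in Section 5.

**Lemma 4.5.** *Let $G,H$ arise from connected graphs $G^\circ,H^\circ$ by attaching tails indexed by a set $E$ with $|E|\ge2$. Suppose tail $e$ has length $p_eP$ in both graphs, where $P>\operatorname{diam}(H^\circ)$ and $p_e,\gamma$ are integers with $\gamma<p_e\le2\gamma$. Let it be attached at $a_e$ in $G$ and at $a'_e$ in $H$, and let $w_e$ be its far end in $G$.*

*For every non-contracting $F$ there is a permutation $\pi$ of $E$ such that $F(w_e)$ lies on tail $\pi e$ and, for all $e\ne f$,*
$$p_{\pi e}+p_{\pi f}=p_e+p_f,\qquad D_G(a_e,a_f)\le D_H(a'_{\pi e},a'_{\pi f}).$$

*Proof.* The vertices $w_e$ are pairwise at distance at least $(2\gamma+2)P$. Two vertices of $H$ are that far apart only if they lie outside $H^\circ$, on different tails. This defines the permutation $\pi$. Non-contraction gives
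$$(p_e+p_f)P+D_G(a_e,a_f)\le(p_{\pi e}+p_{\pi f})P+D_H(a'_{\pi e},a'_{\pi f}).$$
The last distance is less than $P$, so $p_e+p_f\le p_{\pi e}+p_{\pi f}$. Both sides have the same sum over all pairs, so equality always holds. The distance inequality follows. ∎

**Lemma 4.6.** *If the selection instance has a solution, then $G$ has a $d$-embedding into $H$. Otherwise there is no non-contracting map from $G$ to $H$.*

*Proof.* For distinct leaves $e,f$, let $\tau(e,f)\in\{0,1,2\}$ count how many of them are marked. The path from $z_0(e)$ to $z_0(f)$ through $Y_0$ has length
$$D_T(e,f)+2c+4-\tau(e,f). \tag{6}$$

Suppose a solution is given. Choose an automorphism $\pi$ of $T$ that preserves each group and takes its chosen option to the marked one. Map the tail, spine and ports of $e$ to those of $\pi e$. Map $(t,a)\in\Gamma_i$ to the $a$-th slot of $\pi t$ in $Y_i$. Map each leg monotonically along the corresponding leg, with steps of length $1$ or $2$. This is possible because $c+L\le2(c-L-k)$. Every edge is stretched to length at most $\max\{2h+1,h+2\}\le d$.

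For non-contraction, consider a free path $Q$. If it lies in a tail, spine or leg, its ends are images of adjacent vertices. Otherwise it lies in the tree formed by some $Y_i$, its slot trees, and its paths to the ports. If $h=0$ and $i\in\Lambda$, its ends are again images of adjacent vertices. In the remaining cases an end can be a slot only if $h\ge1$. We name the ends by their preimages.

- *Two bundle vertices $(t,a),(t',a')$.* Their distance in $G$ is at most $D_{T_i}(t,t')+1\le|Q|$.
- *A bundle vertex $(t,a)$ and a port $o_i(e)$.* Their distance is at most $D_{T_i}(t,e)+2\le D_{T_i}(t,e)+h+1\le|Q|$.
- *Ports $o_i(e),o_i(f)$ with $i\ge1$.* Their distance is at most $D_T(e,f)+3<|Q|$.
- *Ports $z_0(e),z_0(f)$.* By Lemma 4.3 and (6), we need $\varepsilon(e,f)\le2-\tau(\pi e,\pi f)$. This holds because $\varepsilon\le1$ always, and $\varepsilon\le0$ for two chosen items.

By Observation 2.2, the map is a $d$-embedding.

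Conversely, let $F$ be non-contracting, and take the permutation $\pi$ of the leaves given by Lemma 4.5. There are at least three leaves, so the equalities in that lemma give $p_{\pi e}=p_e$. Thus $\pi$ preserves each group. Lemmas 4.3 and 4.5, together with (6), give
$$D_T(e,f)+\varepsilon(e,f)\le D_T(\pi e,\pi f)+2-\tau(\pi e,\pi f). \tag{7}$$

If $e,f$ lie in different groups, then $D_T(e,f)=D_T(\pi e,\pi f)$. Within a group, distances between leaves are multiples of $2c$. Since $\varepsilon\ge-2L$ and $2c>2L+2$, inequality (7) forces $D_T(e,f)\le D_T(\pi e,\pi f)$. Summing over the pairs in the group shows that equality holds.

Hence $\pi$ preserves all distances between leaves, and so it permutes the options of each group. In each group, choose the option sent to the marked one. For two chosen items, (7) reads $\varepsilon(e,f)\le0$. ∎

### 4.3 Hardness results

**Theorem 4.7.** *Graph Metric Embedding has the following properties, where the running time lower bounds assume ETH.*

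(a) *For all fixed $\alpha\ge3$, $d\ge2$ and $\Delta\ge3$, it is NP-complete and has no algorithm of running time $2^{o(\ell^{\alpha-2})}(nN)^{O(1)}$.*

(b) *For every fixed $\alpha\ge1$, it has no algorithm of running time $2^{2^{\alpha b/20}\ell^{O(1)}}(nN)^{O(1)}$.*

(c) *For $\alpha=2$, it is W[1]-hard with parameter $d+\Delta$. It has no algorithm of running time $g(d,\Delta)(nN)^{2^{o(b)}}$ for computable $g$.*

*Parts (b) and (c) hold when restricted to $d=3$, and also when restricted to $\Delta=4$. The problem is NP-complete for $d=3$ on trees of unbounded degree.*

*Proof.* Membership in NP is clear. We combine Lemmas 4.4 and 4.6 with the corresponding parts of Lemma 4.2. In both reductions from 3-SAT, $T$ has depth $O(\log\nu)+2c$.

For (a), take $h=0$. The host is subcubic, and we can take $\ell=O(\nu^{1/(\alpha-2)})$. The stated algorithm would solve 3-SAT in time $2^{o(\nu)}$.

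In the other two reductions $m=2q$, and we use either of two choices. The first is $h=1$, $d=3$ and $\Delta=2q+3$. The second is $\Delta=4$ and $d=2h+1$, where $h$ is least with $3^{h-1}\ge2q$. Both give $b\le18q$.

In (b), we get $\ell=O(\log\nu)$, and $\alpha b\le19\log\nu$ for large $\nu$. The stated algorithm would take time $2^{\nu^{19/20}(\log\nu)^{O(1)}}=2^{o(\nu)}$. For $\alpha=1$ the host is a tree, which proves the last assertion of the theorem.

In (c), $d$ and $\Delta$ depend only on $\kappa$, which proves W[1]-hardness. Moreover $b=O(\log\kappa)$, so $2^{o(b)}=o(\kappa)$. ∎

## 5 Lower bounds for isometric embeddings

When $d=1$, legs cannot be stretched. We instead put four copies of every clause into the host and let the embedding choose one.

Fix $\alpha\ge3$. Use the items of Lemma 4.2(a) for a formula with $2^s$ clauses, $s\ge1$, each listing four literals. Let $T$ be the complete binary tree of depth $J=s+4$. Name its leaves $(C,j,p)$, where $C$ is a clause and $j,p\in[4]$. Here $C$ identifies the ancestor at depth $s$, and $(C,j)$ identifies the ancestor at depth $s+2$. The leaf $(C,j,p)$ carries the $p$-th literal of $C$. It is *diagonal* if $j=p$.

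Put $c=5L+3k+3J+3$. Since $m=1$ and $\Lambda=[k]$, the bundles of $G^\circ(T)$ are copies $Y_1,\dots,Y_k$ of $T$. Add another copy $Y_0$. Join each of its diagonal leaves $e$ to $z_0(e)$ by a path of length $c+1$, and call the result $H^\circ$. With $P=1+\operatorname{diam}(H^\circ)$, attach a tail of length $2P$ to the root of each of $Y_1,\dots,Y_k$. This is the host $H$.

It is subcubic. The argument of Lemma 4.4 shows that it has treewidth at most $\alpha$ and geodesic cycles of length $O(c)$.

Call the path from a leaf $e$ of $Y_i$ to $z_i(e)$ a *link*. Its inner vertices have degree two, and its length is at least $c-L-k$. For $i\ge1$, the route from this leaf along its link and spine to $z_0(e)$ has length at most $c+L+1$. Our choice of $c$ gives
$$3(c-L-k)>2(c+L+1)+3J. \tag{8}$$

A function $\sigma$ from the clauses to $[4]$ *selects* the $\sigma(C)$-th literal of each clause $C$. Let $T_\sigma$ be the union of the paths from the root to the leaves $(C,\sigma(C),p)$. Its diagonal leaves carry exactly the selected literals. Let $G_\sigma\subseteq H$ consist of $G^\circ(T_\sigma)$ and the $k$ tails. All these graphs are isomorphic, and we let $G$ be one of them.

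**Lemma 5.1.** *The subgraph $G_\sigma$ is isometric in $H$ if and only if no two selected literals are complementary.*

*Proof.* Let $e,f$ be distinct diagonal leaves of $T_\sigma$. The path from $z_0(e)$ to $z_0(f)$ through $Y_0$ has length $D_T(e,f)+2c+2$. By Lemma 4.3, it is shorter than their distance in $G_\sigma$ exactly when the literals are complementary. It remains to show that no other free path $Q$ is a shortcut.

Suppose $Q$ avoids $Y_0$. The map $(C,j,p)\mapsto(C,\sigma(C),p)$ preserves items. It therefore extends to an edge-preserving map from $G^\circ(T)$ and the tails onto $G_\sigma$ that fixes $G_\sigma$. The image of $Q$ is a walk in $G_\sigma$ with the same ends and the same length.

Suppose $Q$ meets $Y_0$. It enters and leaves $Y_0$ by links belonging to two diagonal leaves. If both leaves lie in $T_\sigma$, then $Q$ is one of the paths considered first. Otherwise $Q$ must traverse a third link to reach $G_\sigma$.

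Each end of $Q$ is a vertex $z_0(e)$ or a node of one of $Y_1,\dots,Y_k$. Any two such vertices of $G_\sigma$ are within distance $2(c+L+1)+3J$ in $G_\sigma$. By (8), $Q$ is longer than this. ∎

**Lemma 5.2.** *Every $1$-embedding $F$ of $G$ into $H$ maps $G$ isomorphically onto some $G_\sigma$.*

*Proof.* The map $F$ is injective and preserves edges. Let $w_1,\dots,w_k$ be the far ends of the tails. Lemma 4.5, with $\gamma=1$, gives a permutation $\pi$ such that $F(w_i)$ lies on tail $\pi i$. Since $G\subseteq H$, for $i\ne j$ we have
$$D_G(w_i,w_j)=D_H(F(w_i),F(w_j))\le D_H(w_{\pi i},w_{\pi j})\le D_G(w_{\pi i},w_{\pi j}).$$
Summing over all pairs forces equality, so $F(w_i)=w_{\pi i}$. Thus tails map onto tails and roots onto roots.

It follows that $G\cap Y_i$ maps into $Y_{\pi i}$ with depths preserved. By its shape, its image is a copy of $T_{\sigma_i}$ for some $\sigma_i$.

Fix a leaf $e$ used by $G$, and distinct $i,j\in[k]$. Its copies in $Y_i$ and $Y_j$ are joined through two links and the spine by a path of length at most $2(c+L+1)$. The image of this path starts and ends with a full link, because the edges to the parents of its ends are already used. By (8), it contains no third link. Its two links therefore meet the same spine.

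Hence all $k$ copies of $e$ map to copies of a single leaf $e'$. In particular, all the $\sigma_i$ equal one function $\sigma$. The images of the paths just considered cover the links of $e'$ to $Y_1,\dots,Y_k$ and the path $z_1(e')\cdots z_k(e')$. The only further vertex adjacent to an inner vertex of these paths is $z_0(e')$, so $F(z_0(e))=z_0(e')$. Thus the image of $G$ is $G_\sigma$. ∎

**Theorem 5.3.** *For every fixed $\alpha\ge3$, Graph Metric Embedding with $d=1$ is NP-complete on subcubic hosts of treewidth at most $\alpha$. Under ETH it has no algorithm of running time $2^{o(\ell^{\alpha-2})}(nN)^{O(1)}$.*

*Proof.* By Lemmas 5.1 and 5.2, a $1$-embedding exists exactly when one can select a literal from each clause with no complementary pair. This is equivalent to satisfiability. The construction takes polynomial time, and we can take $\ell=O(c)=O(\nu^{1/(\alpha-2)})$. ∎

## 6 Conclusion

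For every fixed $d\ge1$ and $\Delta\ge3$, Graph Metric Embedding is solvable in polynomial time up to treewidth two and is NP-complete from treewidth three onwards. The geodesic cycle parameter cannot be removed from the FPT theorem of [8] for any treewidth above one, unless FPT = W[1]. Under ETH, Theorem 3.7 has the optimal dependence on $\ell$ for each fixed $\alpha\ge3$, and the exponent $\alpha b$ in $K$ is optimal up to a constant factor.

Two questions remain open. Our W[1]-hardness proof for treewidth two needs $d\ge3$, so it does not settle $d=2$. Our reductions also leave vertices of the host unused, so they do not decide whether the bijective problem is FPT in $d+\Delta+\alpha$.
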